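# A Short Proof of the Oracle Inequality for Adversarial Invariance Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

The focused adversarial invariance regularized (FAIR) estimator of Gu, Fang, Bühlmann and Fan learns a regression function shared by heterogeneous environments. Their main theorem, stated for general function classes, gives an error bound for every sample size, a variable selection property, and a faster bound that is free of the penalty parameter. This paper derives all three from one inequality, whose proof needs only orthogonal projections and a single deviation bound for the square loss. The original assumptions suffice, and the required penalty drops from $8\gamma^\star$ to $2\gamma^\star$. The neural network version of the theorem follows. Two details of its printed statement must be amended, as we show by counterexamples.

## 1 Introduction

Least squares uses every variable that helps to predict the response, including variables whose association with it changes from one setting to the next. Data from several environments make it possible to detect such variables and discard them. Gu, Fang, Bühlmann and Fan (2025), cited below as [GFBF], showed that a minimax estimator does this in nonparametric regression, and that for large samples it is as accurate as if the right variables were known. Their proof is long. This paper gives a short one.

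### 1.1 The Model under Study

Let $\mathcal E$ be a finite set of environments. From each $e\in\mathcal E$ we observe $n$ i.i.d. copies of $(X^{(e)},Y^{(e)})\sim\mu^{(e)}$, with $X^{(e)}\in\mathbb R^d$. No independence across environments is assumed. In the canonical model, an unknown set $S^\star\subseteq[d]$ and an unknown function $m^\star$ satisfy
$$\mathbb E[Y^{(e)}\mid X^{(e)}_{S^\star}]=m^\star(X^{(e)}_{S^\star})\qquad\text{for all }e\in\mathcal E .$$

### 1.2 The FAIR Estimator and the Roadmap

Take a predictor class $\mathcal G$, a testing class $\mathcal F$ and a penalty $\gamma>0$. A predictor $g$ is tested by a family $f=(f^{(e)})_{e\in\mathcal E}$ of functions that use only the variables $S_g$ used by $g$. In the notation of Section 1.5, the estimator $\hat g$ minimizes $\hat{\mathsf Q}(g)=\sup_{f\in\mathcal F_{S_g}^{\mathcal E}}\hat{\mathsf Q}(g,f)$ over $\mathcal G$, where
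$$\hat{\mathsf Q}(g,f)=\tfrac12\|Y-g\|_n^2+\gamma\left\{\langle Y-g,f\rangle_n-\tfrac12\|f\|_n^2\right\}.$$
Completing the square gives
$$2\hat{\mathsf Q}(g,f)=(1+\gamma)\|Y-g\|_n^2-\gamma\|Y-g-f\|_n^2, \tag{1.1}$$
so the only random quantities to control are square losses.

Let $x$ be the estimation error and $\epsilon$ the stochastic error. Let $r$ be the distance from $\hat g$ to the best environment-specific fit on the variables that $\hat g$ uses. We prove
$$x^2+\gamma r^2\lesssim(1+\gamma)\,(\epsilon x+\text{squared error terms}). \tag{1.2}$$
Dropping $r$ gives the general rate. If the right side is small, then $x$ and $r$ are both small, which forces correct selection. After correct selection $r$ is itself the estimation error, so the factor $1+\gamma$ cancels.

**Roadmap.** Section 2 states the neural network result and Section 3 the general one. Appendix A contains the counterexamples. Appendices B and C contain the proofs.

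### 1.3 New Contributions

Theorem 2 contains the main result of [GFBF], their Theorem B.1 (informally, their Theorem 4.1). The original proof passes through:

- an approximate strong convexity theorem;
- two deviation bounds, each uniform over pairs of functions;
- an error analysis of the empirical discriminator;
- a three-case argument by contradiction for variable selection;
- a separate derivation of each rate.

Here these are replaced by one deviation bound and (1.2). The empirical discriminator is never analysed. Every loss is compared with one deterministic function, so the ordinary contraction inequality suffices. The neural network case needs no chaining.

We use no result of [GFBF]. The outside tools are five standard facts, listed in Appendix B.3. We do not treat their extension to other losses or their results on causal graphs.

### 1.4 Related Works and Comparisons

Learning from invariance across environments goes back to Peters et al. (2016). The estimator, conditions and theorems studied here are those of [GFBF], and we know of no other proof of these theorems.

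Several ingredients have precedents. Bounding the pooled bias by the invariance penalty is due to Fan et al. (2024) for linear models, and it is central to [GFBF]. In parametric models, Feng et al. (2026, Theorem 1) keep the population penalty in their growth bound, and Jia and Bradic (2026) use it to absorb stochastic error. The square is also completed inside the proofs of [GFBF], and objectives that subtract an environment-aware risk from a pooled risk appear in Chang et al. (2020) and Lin et al. (2022).

Comparing with a fixed benchmark, and testing with one function close to the projected residual, follows Dikkala et al. (2020). The selection argument of [GFBF] uses such a test function too. The localization is that of Bartlett et al. (2005). Our contribution is to combine these devices so that one inequality yields the whole theorem.

### 1.5 Notations

Let $E$ be uniform on $\mathcal E$, and let $(X,Y)\sim\mu^{(e)}$ given $E=e$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the $L_2$ inner product and norm of this joint law. Write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for their empirical versions over all $n|\mathcal E|$ observations, and $\|\cdot\|_{2,e}$ for the norm under $\mu^{(e)}$. A family $f=(f^{(e)})$ is identified with $f^{(E)}(X)$, so $\|f\|_2^2=|\mathcal E|^{-1}\sum_e\|f^{(e)}\|_{2,e}^2$.

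For a class $\mathcal H$, put $\mathcal H_S=\{h\in\mathcal H:S_h\subseteq S\}$ and $\partial\mathcal H=\{h-h':h,h'\in\mathcal H\}$. The set of families with members in $\mathcal H$ is $\mathcal H^{\mathcal E}$. The space of square-integrable functions of $X_S$ is $\Theta_S$. We write $\hat S=S_{\hat g}$.

The letter $C$ denotes universal constants and $\tilde C$ constants depending on $(d,C_0)$. Both may change between lines. Empty suprema are $0$ and empty infima are $\infty$. Function classes are assumed pointwise separable, so that suprema are measurable.

## 2 The Estimator with Neural Networks

### 2.1 Setup

Let $\mathcal H_{\mathtt{nn}}(d,L,N,B)$ be the ReLU networks with $L$ hidden layers of width $N$ and output clipped to $[-B,B]$. Take
$$\mathcal G=\mathcal H_{\mathtt{nn}}(d,L,N,C_0),\qquad \mathcal F=\mathcal H_{\mathtt{nn}}(d,L+2,2N,2C_0).$$
Let $m^{(e,S)}=\mathbb E[Y\mid X_S,E=e]$ and $\bar m^{(S)}=\mathbb E[Y\mid X_S]$. Define
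$$\mathsf b(S)=\|\bar m^{(S\cup S^\star)}-m^\star\|_2^2,\qquad \bar{\mathsf d}(S)=\frac1{|\mathcal E|}\sum_e\|m^{(e,S)}-\bar m^{(S)}\|_{2,e}^2,$$
$$\gamma^\star=\sup_{S:\,\mathsf b(S)>0}\frac{\mathsf b(S)}{\bar{\mathsf d}(S)},\qquad \bar{\mathsf d}_{\min}=\inf_{S:\,\bar{\mathsf d}(S)>0}\bar{\mathsf d}(S). \tag{2.1}$$

**Condition 1 (Model and Regularity).** For positive constants $C_0$ and $s_{\min}$:

- (a) $|\mathcal E|\le n^{C_0}$.
- (b) $m^{(e,S^\star)}=m^\star$ for all $e$.
- (c) $\mathbb P(|Y^{(e)}|\ge y)\le C_0\exp\{-y^2/(2C_0)\}$ for all $e$ and $y\ge0$.
- (d) $X\in[-C_0,C_0]^d$ and $|m^{(e,S)}|\le C_0$ for all $e,S$.
- (e) $\inf_{m\in\Theta_S}\|m-m^\star\|_2^2\ge s_{\min}$ whenever $S^\star\not\subseteq S$.

**Condition 2 (Identification).** If $\mathsf b(S)>0$, then for some $e,e'$ the functions $m^{(e,S)}$ and $m^{(e',S)}$ differ on a set of positive $\mu^{(e)}\wedge\mu^{(e')}$ measure.

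### 2.2 Non-Asymptotic Result

Put $\delta_{\mathtt s}=NL\log^{3/2}n/\sqrt n$ and
$$a^\star=\inf_{h\in\mathcal G_{S^\star}}\|m^\star-h\|_2,\qquad \delta_{\mathtt{NN}}=\Big(a^\star\vee\max_{e,S}\inf_{h\in\mathcal G_S}\|m^{(e,S)}-h\|_{2,e}\Big)+\delta_{\mathtt s}.$$

**Theorem 1 (Oracle Inequality for FAIR-NN).** *Under Conditions 1 and 2, $\gamma^\star<\infty$. Let $\gamma\ge2\gamma^\star$, $N\ge4$, $NL\le n$ and $n\ge3$. There is a constant $\tilde C$ such that, with $\mathsf s=\tilde C^{-1}(1\wedge s_{\min}\wedge\gamma\bar{\mathsf d}_{\min})/(1+\gamma)$,*
$$\|\hat g-m^\star\|_2/\tilde C\le a^\star+\delta_{\mathtt s}+1_{\{\delta_{\mathtt{NN}}>\mathsf s\}}(\gamma\vee\sqrt\gamma)\,\delta_{\mathtt{NN}}$$
*with probability at least $1-\tilde Cn^{-100}$. On the same event, if $\delta_{\mathtt{NN}}\le\mathsf s$, then $S^\star\subseteq\hat S$ and $m^{(e,\hat S)}=m^\star$ for all $e$.*

**Remark 1 (Two Amendments).** This is Theorem 2.1 of [GFBF], with a smaller threshold and two amendments. Appendix A shows that the printed statement is false without either one.

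1. The printed statement has $\max_e\inf_h\|m^\star-h\|_{2,e}$ in place of $a^\star$, both in the bound and in $\delta_{\mathtt{NN}}$. That allows a different network in each environment. The sup-norm approximation bounds behind their convergence rates control $a^\star$ equally well.
2. The printed statement has $\gamma$ in place of $\gamma\vee\sqrt\gamma$. The two agree for $\gamma\ge1$. The proof in [GFBF] gives the larger factor $1+\gamma$.

Their displayed neural network objective omits the factor $\frac12$ in the loss. This amounts to halving $\gamma$, which our threshold permits.

## 3 The General Framework

### 3.1 Setup

Let $\mathcal G$ and $\mathcal F$ now be arbitrary, and put $\mathcal G+\mathcal F=\{g+f:g\in\mathcal G,\ f\in\mathcal F_{S_g}\}$. With independent random signs $\varepsilon_i$, define
$$R_{n,e}(\rho;\mathcal H)=\mathbb E\sup_{h\in\mathcal H,\ \|h\|_{2,e}\le\rho}\Big|\frac1n\sum_{i=1}^n\varepsilon_ih(X_i^{(e)})\Big|.$$

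**Condition 3 (Response and Function Classes).**

- (a) $\mathbb P(|Y^{(e)}|\ge y)\le C_y\exp\{-y^2/(2\sigma_y^2)\}$ for all $e$ and $y\ge0$.
- (b) All functions in $\mathcal G\cup\mathcal F$ are bounded by some $B\ge1$, and $0\in\mathcal F$.
- (c) For some $\delta_n\in[1/n,1)$, we have $R_{n,e}(\rho;\partial(\mathcal G+\mathcal F))\le2B\delta_n\rho$ for all $e$ and $\rho\in[\delta_n,2B]$.

Fix closed subspaces $\overline{\mathcal G_S}\subseteq\overline{\mathcal F_S}$ of $\Theta_S$ that contain $\mathcal G_S$ and $\mathcal F_S$, respectively. Let $\bar g_S$ be the orthogonal projection of $Y$ on $\overline{\mathcal G_S}$. Let $p_S=(p_S^{(e)})$ be the projection of $Y$ on the closure of $(\overline{\mathcal F_S})^{\mathcal E}$. By the tower rule, these are the projections $\Pi_{\overline{\mathcal G_S}}(\bar m^{(S)})$ and $\Pi^{(e)}_{\overline{\mathcal F_S}}(m^{(e,S)})$ of [GFBF]. Put
$$g^\star=\bar g_{S^\star},\qquad \mathsf b(S)=\|\bar g_{S\cup S^\star}-g^\star\|_2^2,\qquad \bar{\mathsf d}(S)=\|p_S-\bar g_S\|_2^2,$$
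and define $\gamma^\star$ and $\bar{\mathsf d}_{\min}$ by (2.1).

**Condition 4 (Invariance and Identification).**

- (a) $p_{S^\star}=g^\star$.
- (b) $\mathsf b(S)>0$ implies $\bar{\mathsf d}(S)>0$.
- (c) $\inf_{g\in\overline{\mathcal G_S}}\|g-g^\star\|_2^2\ge s_{\min}>0$ whenever $S^\star\not\subseteq S$.

### 3.2 Main Result

We allow any $\hat g\in\mathcal G$ with
$$\hat{\mathsf Q}(\hat g)\le\inf_{g\in\mathcal G}\hat{\mathsf Q}(g)+2(1+\gamma)\delta_{\mathtt{opt}}^2. \tag{3.1}$$
The approximate solutions of [GFBF] satisfy this. The approximation errors are
$$\delta_{\mathtt a}=\inf_{g\in\mathcal G_{S^\star}}\|g-g^\star\|_2,\qquad \mathsf A(S)^2=\frac1{|\mathcal E|}\sum_e\ \sup_{g\in\mathcal G:\,S_g=S}\ \inf_{f\in\mathcal F_S}\|p_S^{(e)}-g-f\|_{2,e}^2 .$$
For $t>0$, put
$$\delta_{n,t}=\delta_n+\sqrt{\frac{t+1+\log(nB|\mathcal E|)}n},\qquad U=B\Big(B+\sigma_y\sqrt{\log(n|\mathcal E|)}\Big),\qquad \delta=U\delta_{n,t}+\delta_{\mathtt a}+\delta_{\mathtt{opt}}.$$

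**Theorem 2 (Oracle Inequality for General Classes).** *Assume Conditions 3 and 4, and let $\gamma\ge2\gamma^\star$. There is a universal constant $C$ such that the following hold with probability at least $1-\exp(-t)-C_yn^{-100}$.*

*(1) General rate:*
$$\|\hat g-g^\star\|_2\le C\{(1+\gamma)\delta+\sqrt\gamma\,\mathsf A(\hat S)\}.$$

*(2) Variable selection and faster rate. If*
$$\Lambda:=\delta_{\mathtt{opt}}^2+\max_S\mathsf A(S)^2+\delta_{\mathtt a}^2+UB\delta_{n,t}\le\frac1C\Big(1\wedge\frac{s_{\min}\wedge\gamma\bar{\mathsf d}_{\min}}{1+\gamma}\Big), \tag{3.2}$$
*then $S^\star\subseteq\hat S$, $\bar{\mathsf d}(\hat S)=0$, $p_{\hat S}=g^\star$, and*
$$\|\hat g-g^\star\|_2\le C\{\delta+\mathsf A(\hat S)\}.$$

**Remark 2 (Full Strength).** Theorem B.1 of [GFBF] follows without amendment. Its hypotheses include ours, its probability bound is smaller, and its condition for part (2) is (3.2). Its general rate is $C(1+\gamma)\{\delta+\mathsf A(\hat S)+\mathsf A(S^\star)\}$. Its faster rate replaces $\mathsf A(\hat S)^2$ by
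$$|\mathcal E|^{-1}\sum_e\sup_{g\in\mathcal G}\inf_{f\in\mathcal F_{S_g}}\|g^\star-g-f\|_{2,e}^2,$$
which is at least as large once $p_{\hat S}=g^\star$.

## Appendix A. Further Discussions

The following examples justify Remark 1. Both take $L=1$ and $N=4$, and let $n\to\infty$ with everything else fixed. The classes then have finite pseudo-dimension, so $\hat{\mathsf Q}(g)$ converges in probability, uniformly in $g$, to its population version $\mathsf Q(g)$.

**Example 1 (One Network Must Fit All Environments).** Let $d=2$, $C_0=4$ and $\mathcal E=[7]\times\{\pm1\}$. In environment $(k,s)$, set
$$X_1=k/7,\qquad Y=(-1)^k+\xi,\qquad X_2=Y+s\eta,$$
where $\xi$ is uniform on $[-2,2]$ and $\eta>0$ is small. Conditions 1 and 2 hold with $S^\star=\{1\}$.

If $2\notin S$, then $m^{(e,S)}=(-1)^k$ and $\mathsf b(S)=0$. If $2\in S$, then $m^{(e,S)}=x_2-s\eta$, $\mathsf b(S)\le4/3$ and $\bar{\mathsf d}(S)\ge\eta^2/2$. Hence $\gamma=24/\eta^2\ge8\gamma^\star$.

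Each $m^{(e,S)}$ agrees with a member of $\mathcal G_S$ in environment $e$, so all the printed approximation errors vanish. By Step 3 of Appendix C,
$$\mathsf Q(g)=\tfrac12\|Y-g\|_2^2+\tfrac\gamma2\|p_{S_g}-g\|_2^2.$$
In particular $\mathsf Q(x_2)\le13$. A network that ignores $x_2$ has at most five linear pieces before clipping, so it cannot alternate in sign at seven points. It therefore has $\mathsf Q(g)\ge\gamma/14$.

For small $\eta$, with probability tending to one, it follows that $2\in\hat S$ and $\|Y-\hat g\|_2^2\le28/\gamma$. Then $m^{(e,\hat S)}\ne m^\star$ and $\|\hat g-m^\star\|_2\ge1$. Both printed conclusions fail.

**Example 2 (Small $\gamma$).** Let $d=1$ and $C_0=2$, and let $X$ be uniform on $[-1,1]$. In environment $s\in\{\pm1\}$, set $Y=\beta X+s\sin(k\pi X)$, with $0<\beta\le\frac12$ and $k$ a positive integer. Then $S^\star=\emptyset$, $m^\star=0$, $a^\star=0$ and $\gamma^\star=2\beta^2/3$. Take $\gamma=8\gamma^\star$.

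Members of $\mathcal F$ have uniformly bounded variation, so the penalty at $g=\beta x$ is $O(1/k)$. This $g$ also minimizes the pooled risk, and the penalty is never negative. Hence $\|\hat g-\beta x\|_2^2=O(1/k)+o_{\mathbb P}(1)$.

For large $k$ the error is therefore close to $\|\beta x\|_2=\sqrt\gamma/4$. The printed bound is at most $\tilde C\gamma+o(1)$, which is smaller when $\beta$ is small.

## Appendix B. Proofs for the Main Result

For a deterministic $\tilde g\in\mathcal G$, write
$$D(h)=\|Y-h\|_2^2-\|Y-\tilde g\|_2^2,\qquad \hat D(h)=\|Y-h\|_n^2-\|Y-\tilde g\|_n^2 .$$

**Proposition 1 (Deviation of the Square Loss).** *Assume Condition 3. Let $\epsilon=C_1U\delta_{n,t}$, where $C_1\ge1$ is a large universal constant. With probability at least $1-\exp(-t)-C_yn^{-100}$, all $g\in\mathcal G$ and $f\in\mathcal F_{S_g}^{\mathcal E}$ satisfy*
$$|\hat D(g+f)-D(g+f)|\le\epsilon\,(\|g-\tilde g\|_2+\|f\|_2+\epsilon). \tag{B.1}$$

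### B.1 Proof of Theorem 2

Fix $\tilde g\in\mathcal G_{S^\star}$ with $a:=\|\tilde g-g^\star\|_2\le\delta_{\mathtt a}+\epsilon$, and work on the event (B.1). Choose $f\in\mathcal F_{\hat S}^{\mathcal E}$ with $\alpha:=\|p_{\hat S}-\hat g-f\|_2\le\mathsf A(\hat S)+\epsilon$. Put
$$x=\|\hat g-\tilde g\|_2,\qquad r=\|p_{\hat S}-\hat g\|_2 .$$
The projections are nested, so $\bar g_{\hat S}$ is the point of $\overline{\mathcal G_{\hat S}}$ nearest to $p_{\hat S}$. Therefore
$$\bar{\mathsf d}(\hat S)\le r^2,\qquad \mathsf b(\hat S)\le\gamma^\star r^2. \tag{B.2}$$

**Step 1. The basic inequality.** By (1.1) and (3.1),
$$(1+\gamma)\hat D(\hat g)-\gamma\hat D(\hat g+f)\le\gamma\sup_{f'\in\mathcal F_{S_{\tilde g}}^{\mathcal E}}\{-\hat D(\tilde g+f')\}+4(1+\gamma)\delta_{\mathtt{opt}}^2. \tag{B.3}$$

Consider the right side. Since $S_{\tilde g}\subseteq S^\star$, Condition 4(a) gives $\langle Y-g^\star,f'\rangle=0$. Thus $D(\tilde g+f')\ge\|f'\|_2^2-2a\|f'\|_2$, and (B.1) gives
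$$-\hat D(\tilde g+f')\le(2a+\epsilon)\|f'\|_2-\|f'\|_2^2+\epsilon^2\le2(a+\epsilon)^2 .$$

On the left side, $\|f\|_2\le r+\alpha$. By (B.1), replacing $\hat D$ with $D$ changes that side by at most $(1+2\gamma)\epsilon(x+\epsilon)+\gamma\epsilon(r+\alpha)$. Pythagoras' theorem gives
$$D(\hat g)-D(\hat g+f)=r^2-\alpha^2.$$
Since $\hat g-\tilde g\in\overline{\mathcal G_{\hat S\cup S^\star}}$, Cauchy–Schwarz and (B.2) give
$$D(\hat g)=x^2-2\langle\bar g_{\hat S\cup S^\star}-\tilde g,\ \hat g-\tilde g\rangle\ge x^2-2(\sqrt{\gamma^\star}\,r+a)x .$$
Substituting these bounds into (B.3),
$$\begin{aligned}x^2-2\sqrt{\gamma^\star}\,rx+\gamma r^2\le{}&2ax+\gamma\epsilon r+\gamma(\alpha^2+\epsilon\alpha)+(1+2\gamma)\epsilon(x+\epsilon)\\&+2\gamma(a+\epsilon)^2+4(1+\gamma)\delta_{\mathtt{opt}}^2 .\end{aligned}$$

The left side is at least $(1-\sqrt{\gamma^\star/\gamma})(x^2+\gamma r^2)\ge\frac14(x^2+\gamma r^2)$. Now use $2ax\le x^2/8+8a^2$, $\epsilon r\le r^2/8+2\epsilon^2$ and $a+\epsilon\le C\delta$ to obtain
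$$\boxed{\,x^2+\gamma r^2\le C\big\{(1+\gamma)(\epsilon x+\delta^2)+\gamma\mathsf A(\hat S)^2\big\}.\,} \tag{B.4}$$

**Step 2. The general rate.** Drop $\gamma r^2$ from (B.4) and solve for $x$. This gives $x\le C\{(1+\gamma)\delta+\sqrt\gamma\,\mathsf A(\hat S)\}$. Part (1) follows from $\|\hat g-g^\star\|_2\le x+a$.

**Step 3. Variable selection.** Assume (3.2). Then $U\delta_{n,t}\le1\le B$, so $\delta^2\le C\Lambda$. Also $x\le2B$, so $\epsilon x\le C\Lambda$. By (B.2) and (B.4),
$$\|\hat g-g^\star\|_2^2+\gamma\bar{\mathsf d}(\hat S)\le2x^2+2a^2+\gamma r^2\le C(1+\gamma)\Lambda<s_{\min}\wedge\gamma\bar{\mathsf d}_{\min},$$
provided the constant in (3.2) is large enough. Hence $S^\star\subseteq\hat S$ by Condition 4(c), and $\bar{\mathsf d}(\hat S)=0$. Condition 4(b) then gives $\mathsf b(\hat S)=0$, so $p_{\hat S}=\bar g_{\hat S}=g^\star$.

**Step 4. The faster rate.** Now $r=\|\hat g-g^\star\|_2$, so $x\le r+a$. By (B.4),
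$$(1+\gamma)x^2\le x^2+2\gamma r^2+2\gamma a^2\le C(1+\gamma)\{\epsilon x+\delta^2+\mathsf A(\hat S)^2\}.$$
Cancel $1+\gamma$ and solve to get $x\le C\{\delta+\mathsf A(\hat S)\}$. This proves part (2). ∎

### B.2 Proof of Proposition 1

We may assume $C_y\le n^{100}$, since otherwise there is nothing to prove. Also $n\ge2$ by Condition 3(c). Fix $e$, and let $P$ and $P_n$ be the law and the empirical law in that environment. For $g\in\mathcal G$ and $f\in\mathcal F_{S_g}$, put $w=g+f-\tilde g$. Then $|w|\le3B$, and
$$(Y-g-f)^2-(Y-\tilde g)^2=w^2-2(Y-\tilde g)w .$$

**Step 1. Truncation.** Let $K=\sigma_y\sqrt{202\log(n|\mathcal E|)}$, and let $Y'$ be $Y$ clipped to $[-K,K]$. With probability at least $1-C_yn^{-100}$, no response in any environment is clipped. Moreover,
$$P|Y-Y'|\le\int_K^\infty C_y\exp\{-y^2/(2\sigma_y^2)\}\,dy\le\frac{C_y\sigma_y^2}{K(n|\mathcal E|)^{101}}\le\frac Kn .$$
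Replacing $Y$ by $Y'$ thus changes the mean of the loss difference by at most $6BK/n\le CU\delta_{n,t}^2$. It remains to treat $\phi_w=w^2-2(Y'-\tilde g)w$. As a function of the value $w\in[-3B,3B]$, it vanishes at $0$ and is Lipschitz with constant $\lambda=8B+2K$. Note that $\lambda\le B\lambda\le CU$.

**Step 2. One radius.** For $\rho\in[\delta_n,2B]$, let $Z(\rho)$ be the supremum of $|(P_n-P)\phi_w|$ over pairs with $\|g-\tilde g\|_{2,e}\vee\|f\|_{2,e}\le\rho$.

Because $0\in\mathcal F$, both $g-\tilde g$ and $f=(g+f)-g$ belong to $\partial(\mathcal G+\mathcal F)$. Their sums $w$ therefore have Rademacher complexity at most $4B\delta_n\rho$, and (F1) gives $\mathbb EZ(\rho)\le16\lambda B\delta_n\rho$.

We also have $|\phi_w|\le3B\lambda$ and $P\phi_w^2\le4\lambda^2\rho^2$. Apply (F2) with $u=t+1+\log(nB|\mathcal E|)$. With probability at least $1-\exp(-u)$,
$$Z(\rho)\le CU\delta_{n,t}(\rho+\delta_{n,t}).$$

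**Step 3. Union bound.** Apply this to every $e$ and to those radii $2B,B,B/2,\dots$ that are at least $\delta_n$. There are at most $2nB$ such radii, so the total failure probability is at most $2nB|\mathcal E|\exp(-u)\le\exp(-t)$.

Every pair $(g,f)$ is covered by one of these radii with $\rho\le2(\|g-\tilde g\|_{2,e}+\|f\|_{2,e}+\delta_n)$. The deviation in environment $e$ is therefore at most
$$CU\delta_{n,t}\big(\|g-\tilde g\|_{2,e}+\|f\|_{2,e}+\delta_{n,t}\big).$$
Averaging over $e$ with Jensen's inequality, and using $\delta_{n,t}\le\epsilon$, gives (B.1). ∎

### B.3 Standard Facts

Let $Z_1,\dots,Z_n$ be i.i.d. with law $P$ and empirical law $P_n$.

**(F1) Symmetrization and contraction** (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). Suppose $\phi(z,0)=0$, and $\phi(z,\cdot)$ is $\lambda$-Lipschitz on an interval containing $0$ and all values of $\mathcal H$. Then
$$\mathbb E\sup_{h\in\mathcal H}|(P_n-P)\phi(\cdot,h(\cdot))|\le4\lambda\,\mathbb E\sup_{h\in\mathcal H}\Big|\frac1n\sum_i\varepsilon_ih(Z_i)\Big|.$$

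**(F2) Talagrand's inequality** (Bousquet, 2002). Suppose $|\phi|\le b$ and $P\phi^2\le v$ throughout a class, and let $Z=\sup_\phi|(P_n-P)\phi|$. For $u>0$, with probability at least $1-\exp(-u)$, we have $Z\le C(\mathbb EZ+\sqrt{vu/n}+bu/n)$.

**(F3) Finite classes** (Massart, 2000). Given the sample, any $k$ functions satisfy
$$\mathbb E_\varepsilon\max_j\Big|\frac1n\sum_i\varepsilon_ih_j(Z_i)\Big|\le\max_j(P_nh_j^2)^{1/2}\sqrt{2\log(2k)/n}.$$

**(F4) Pseudo-dimension** (Bartlett et al., 2019, Theorem 7). ReLU networks with $W$ parameters and $\ell$ layers have pseudo-dimension at most $CW\ell\log W$.

**(F5) Covering** (Anthony and Bartlett, 1999, Theorem 12.2). Suppose a class takes values in an interval of length $b$ and has pseudo-dimension at most $V\le n$. For $0<\eta\le b$, its restriction to any $n$ points has a sup-norm $\eta$-cover of size at most $(3nb/\eta)^V$.

## Appendix C. Proof of Theorem 1

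We apply Theorem 2 with $B=2C_0$, $C_y=\sigma_y^2=C_0$, $t=100\log n$ and $\delta_{\mathtt{opt}}=0$. Taking $y=0$ in Condition 1(c) shows that $C_0\ge1$. Steps 1 and 3, and the covering estimate in Step 2, are the same verifications as in [GFBF].

**Step 1. Verify Condition 4.** Take $\overline{\mathcal G_S}=\overline{\mathcal F_S}=\Theta_S$. Then $\bar g_S=\bar m^{(S)}$ and $p_S^{(e)}=m^{(e,S)}$, so the two definitions of $\mathsf b$ and $\bar{\mathsf d}$ agree, and $\delta_{\mathtt a}=a^\star$. Parts (a) and (c) are Condition 1(b) and (e).

If $\bar{\mathsf d}(S)=0$, then $m^{(e,S)}=\bar m^{(S)}=m^{(e',S)}$ almost everywhere under $\mu^{(e)}\wedge\mu^{(e')}$, for all $e,e'$. Condition 2 then forces $\mathsf b(S)=0$, which proves part (b). There are finitely many sets $S$, so $\gamma^\star<\infty$.

**Step 2. Verify Condition 3.** Only part (c) needs proof. Write $\sigma(z)=z\vee0$. Clipping at level $c$ is the ReLU layer $z\mapsto\sigma(z+c)-\sigma(z-c)-c$. By (F4), $\mathcal G$ and $\mathcal F$ therefore have pseudo-dimension at most $\tilde C(NL)^2\log n$.

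Let $M=\tilde C(NL\log n)^2$ with $\tilde C$ large, and put $\delta_n=10\sqrt{M/n}$. If $\delta_n\ge1$, then $\delta_{\mathtt s}\ge1/\tilde C$. Since $\|\hat g-m^\star\|_2\le2C_0$, the theorem then holds after enlarging its constant, which also makes $\delta_{\mathtt{NN}}>\mathsf s$. So assume $\delta_n<1$. The pseudo-dimensions are then at most $n$.

Fix $e$ and $\rho$, and let $R=R_{n,e}(\rho;\partial(\mathcal G+\mathcal F))$. The functions in this supremum are bounded by $3B$. Applying (F5) to each of their four summands shows that, on the sample, they have a $1/n$-cover by at most $\exp(M)$ of their own members. Now (F3), Jensen's inequality and (F1) applied to $h\mapsto h^2$ give
$$R\le\frac1n+2\sqrt{\frac Mn}\Big(\mathbb E\sup_hP_nh^2\Big)^{1/2}\le\frac1n+2\sqrt{\frac Mn}\,(\rho^2+24BR)^{1/2}.$$
This self-bounding argument is standard; see Giné and Koltchinskii (2006). Solving for $R$ yields
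$$R\le4\rho\sqrt{M/n}+98BM/n\le2B\delta_n\rho\qquad\text{for }\rho\ge\delta_n.$$
Thus Condition 3(c) holds, and Condition 1(a) gives $U\delta_{n,t}\le\tilde C\delta_{\mathtt s}$.

**Step 3. Approximation errors.** If $h,g\in\mathcal G_S$, then $h-g\in\mathcal F_S$. To see this, run the two networks in parallel, clip both outputs with one layer of four units, and let the last hidden layer pass these nonnegative values unchanged. The final clipping is inactive because $|h-g|\le2C_0$.

Taking $f=h-g$ in each environment gives
$$\mathsf A(S)\le\max_e\inf_{h\in\mathcal G_S}\|m^{(e,S)}-h\|_{2,e}\le\delta_{\mathtt{NN}}.$$
If $S\supseteq S^\star$ and $p_S=m^\star$, then using one $h\in\mathcal G_{S^\star}$ for all environments gives $\mathsf A(S)\le a^\star$.

**Step 4. Apply Theorem 2.** We have $\delta\le\tilde C(a^\star+\delta_{\mathtt s})\le\tilde C\delta_{\mathtt{NN}}$. Part (1) gives
$$\|\hat g-m^\star\|_2\le\tilde C\{a^\star+\delta_{\mathtt s}+(\gamma\vee\sqrt\gamma)\delta_{\mathtt{NN}}\},$$
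which settles the case $\delta_{\mathtt{NN}}>\mathsf s$.

If $\delta_{\mathtt{NN}}\le\mathsf s$, then $\delta_{\mathtt{NN}}\le1$, so $\Lambda$ is at most $\delta_{\mathtt{NN}}$ times a constant depending on $(d,C_0)$. Hence (3.2) holds once the constant in $\mathsf s$ is large enough. Part (2) gives $S^\star\subseteq\hat S$ and $m^{(e,\hat S)}=m^\star$ for all $e$. Together with Step 3, it also gives $\|\hat g-m^\star\|_2\le\tilde C(a^\star+\delta_{\mathtt s})$. The failure probability is at most $(1+C_0)n^{-100}$. ∎

## References

Anthony, M. and Bartlett, P. L. (1999). *Neural Network Learning: Theoretical Foundations.* Cambridge University Press.

Bartlett, P. L., Bousquet, O. and Mendelson, S. (2005). Local Rademacher complexities. *Ann. Statist.* 33, 1497–1537.

Bartlett, P. L., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* 20, 1–17.

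Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334, 495–500.

Chang, S., Zhang, Y., Yu, M. and Jaakkola, T. S. (2020). Invariant rationalization. arXiv:2003.09772.

Dikkala, N., Lewis, G., Mackey, L. and Syrgkanis, V. (2020). Minimax estimation of conditional moment models. arXiv:2006.07201.

Fan, J., Fang, C., Gu, Y. and Zhang, T. (2024). Environment invariant linear least squares. *Ann. Statist.* 52. arXiv:2303.03092.

Feng, Y., Zhou, S., Guo, X. and Kong, L. (2026). Sparse environment-invariant generalized linear model: from statistics to optimization. arXiv:2612.03149.

Giné, E. and Koltchinskii, V. (2006). Concentration inequalities and asymptotic results for ratio type empirical processes. *Ann. Probab.* 34, 1143–1216.

[GFBF] Gu, Y., Fang, C., Bühlmann, P. and Fan, J. (2025). Causality pursuit from heterogeneous environments via neural adversarial invariance learning. arXiv:2405.04715, version of November 2025.

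Jia, Y. and Bradic, J. (2026). Multi-environment invariance learning with missing data. arXiv:2601.07247.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

Lin, Y., Zhu, S., Tan, L. and Cui, P. (2022). ZIN: When and how to learn invariance without environment partition? arXiv:2203.05818.

Massart, P. (2000). Some applications of concentration inequalities to statistics. *Ann. Fac. Sci. Toulouse Math.* 9, 245–303.

Peters, J., Bühlmann, P. and Meinshausen, N. (2016). Causal inference by using invariant prediction: identification and confidence intervals. *J. R. Stat. Soc. B* 78, 947–1012.
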